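# Exact tunneling probability for the birth of a universe with radiation in Hořava-Lifshitz theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the birth of a closed Friedmann–Lemaître–Robertson–Walker (FLRW) universe filled with radiation in projectable Hořava-Lifshitz (HL) theory, when the potential is a well followed by a barrier. The tunneling probability of this model has previously been computed in the WKB approximation, and its dependence on the radiation energy $E$ and the couplings $g_c,g_r,g_s,g_\Lambda$ was inferred from numerical examples. Here we remove the approximation. We define the tunneling probability $TP$ from exact solutions of the Wheeler-DeWitt equation and prove two results, valid however low or thin the barrier is. First, $e^{-2S}<TP/(1-TP)<3e^{-2S}$, where $S$ is the Langer-corrected barrier action, and both constants are optimal. Second, $TP$ is strictly increasing in $E$, $g_r$, $g_s$ and $g_\Lambda$, and strictly decreasing in $g_c$. The proofs rest on a maximum principle for a pair of nonlinear integral equations obeyed by the exact probability.

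## 1 Introduction

HL theory improves the ultraviolet behavior of gravity by letting space and time scale differently [1]. Its projectable version without detailed balance contains terms quadratic and cubic in the spatial curvature [2]. In a closed FLRW universe, the cubic terms can keep the scale factor away from zero. The universe may then oscillate in a potential well, separated by a barrier from a region of accelerated expansion.

In quantum cosmology the state of the universe obeys the Wheeler-DeWitt equation [3], and an expanding universe can be born by tunneling [4]. Maeda, Misonoh and Kobayashi estimated the tunneling exponent for the oscillating HL universe [5]. Oliveira-Neto, Oliveira Castro Júnior and Monerat computed the WKB tunneling probability $TP_{WKB}$ of the model with radiation [6]. Their numerical examples show that it grows with $E$, $g_\Lambda$, $g_s$ and $g_r$ and falls with $g_c$. Later studies treat dust [7], Einstein-Æther gravity [8], an oscillating state with Casimir energy [9], and the one-loop prefactor in general relativity [10]. These treatments are semiclassical or numerical. Rigorous lower bounds of WKB type are known for transmission through general barriers [11], but they give neither an upper bound nor the sign of a derivative.

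In the present paper we prove that the conclusions of [6] hold for the exact tunneling probability, throughout the tunneling regime defined in Section 2. We also bound the error of the semiclassical formula, with optimal constants. No small parameter is assumed.

Several of our tools are known. Expressing transmission through an exact barrier period goes back to Kemble's formula [13] and to exact WKB theory [14]. The functional relations between Stokes multipliers are those of Sibuya [15] and Dorey and Tateo [17]. Our integral equations are thermodynamic Bethe ansatz (TBA) equations of the kind found by Ito, Mariño and Shu [18]. These were extended to a regular singular point by Ito and Shu [19], and to the Langer modification by Ito and Yang [20]. Their derivation needs an analyticity property, which is checked numerically in [19]. We prove that property for our equation, using Hille's Green transform [21]. The contraction property of TBA equations is also known [22]. To our knowledge, the new results are Theorems 1 and 2 and the sign argument of Section 4.2.

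In Section 2 we describe the classical model. In Section 3 we define the exact tunneling probability and state its integral equations. In Section 4 we prove the bounds and treat each parameter in turn. Section 5 contains our conclusions, and Appendix A derives the integral equations.

## 2 The Classical Model

We use the units and the total Hamiltonian of [6],

$$N\mathcal H=N\left[-\frac{p_a^2}{4a}-g_ca+g_\Lambda a^3+\frac{g_r}{a}+\frac{g_s}{a^3}+\frac{p_T}{a}\right].$$

Here $a$ is the scale factor, $N$ is the lapse and $p_T=E$ is the radiation energy. In the gauge $N=a$ the constraint reads $\dot a^2+V(a)=E$, with

$$V(a)=g_ca^2-g_\Lambda a^4-g_r-\frac{g_s}{a^2}.$$

We assume $g_\Lambda>0$ and $g_s<1/16$, which includes the case $g_s<0$ of [6].

The natural potential for the quantum problem contains Langer's term [12], $V_L=V+1/(16a^2)$. Introduce

$$x=g_\Lambda^{1/3}a^2,\qquad \alpha=\frac{g_c}{g_\Lambda^{2/3}},\qquad \varepsilon=\frac{E+g_r}{g_\Lambda^{1/3}},\qquad \mu=\ell^2=\frac1{16}-g_s,\tag{1}$$

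with $\ell>0$. Then

$$a^2\,(E-V_L)=P(x)=x^3-\alpha x^2+\varepsilon x-\mu .$$

The **tunneling regime** is the set of parameters for which $E$ lies strictly between the bottom of the well and the top of the barrier of $V_L$. Equivalently, $P$ has three roots $0<x_1<x_2<x_3$. All the parameter values used for the tunneling probabilities in [6] lie in this regime.

The well is $(x_1,x_2)$ and the barrier is $(x_2,x_3)$. We write $a_l$ and $a_r$ for the scale factors at $x_2$ and $x_3$. The actions of the well and the barrier are

$$I=\int_{x_1}^{x_2}\sqrt{P}\,\frac{dx}{x},\qquad S=\int_{x_2}^{x_3}\sqrt{-P}\,\frac{dx}{x}=2\int_{a_l}^{a_r}\sqrt{V_L-E}\,da.\tag{2}$$

## 3 Canonical Quantization

The stationary Wheeler-DeWitt equation of the model is [6]

$$\frac{d^2\psi}{da^2}+4\,(E-V(a))\,\psi=0.$$

In [6] the tunneling probability is the outgoing flux divided by the flux that reaches the barrier from the well, with no wave arriving from the right. With WKB waves this gives

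$$TP_{WKB}=\frac{4}{\left(2e^{S_0}+\frac12e^{-S_0}\right)^2},\tag{3}$$

where $S_0$ is the barrier action of $V$. We keep this flux ratio and replace the WKB waves by exact solutions.

### 3.1 Exact waves

The substitution $x=e^t$, $\psi=a^{1/2}u$ gives, without approximation,

$$u''(t)+P(e^t)\,u(t)=0.\tag{4}$$

Let $\Phi(x)=\frac23x^{3/2}-\alpha x^{1/2}$. We use the following standard result [15, 16]. For each odd integer $j$, Eq. (4) has a unique solution with

$$u_j=2^{-1/2}e^{ij\pi/4}x^{-3/4}\exp\!\big(i^j\Phi\big)\,(1+o(1)),\qquad x\to\infty,\quad |\arg x-j\pi/3|<\pi.\tag{5}$$

This asymptotic formula may be differentiated. The solution is entire in $t$ and in $c=(\alpha,\varepsilon,\mu)\in\mathbb C^3$, and it decays in the sector $|\arg x-j\pi/3|<\pi/3$.

Write $W[u,v]=uv'-u'v$. From (5) we have $W[u_j,u_{j+2}]=i$ and $u_{j+6}(t)=u_j(t-2\pi i)$. For real $c$ and $t$ we also have $\bar u_j=u_{-j}$. Hence

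$$u_{j-2}+u_{j+2}=C_ju_j,\qquad C_j=\frac1iW[u_{j-2},u_{j+2}],\qquad C_{j+6}=C_j.\tag{6}$$

The cases $j=\pm1$ give

$$Xu_1=C_{-1}u_3+u_{-3},\qquad X\equiv C_{-1}C_1-1=\frac1iW[u_{-3},u_3].\tag{7}$$

The solution $u_1$ is the purely outgoing wave at large $a$. In the well, we identify the incident and reflected waves by the property that distinguishes $e^{ika}$ from $e^{-ika}$, namely decay as $a\to+i\infty$ or as $a\to-i\infty$. This selects $u_3$ and $u_{-3}$. Appendix A.4 shows that, in the semiclassical limit, they become the pure right-moving and left-moving WKB waves of the well.

The flux $\operatorname{Im}(\bar uu')$ equals $1/2$ for $u_1$ and $X/2$ for $u_3$. We show below that $X>0$. Since $|C_{-1}|^2=1+X$, Eq. (7) gives the incident flux $(1+X)/(2X)$. The exact tunneling probability is therefore

$$TP=\frac{X}{1+X}.\tag{8}$$

The same quantity governs the resonances. Suppose that, at a complex energy, the outgoing wave is also the regular solution $u_1\propto x^{\ell}(1+O(x))$. Then $u_7=e^{-2\pi i\ell}u_1$, whereas (6) gives $u_7=(C_3C_5-1)u_3-C_{-1}u_1$. Every resonance thus satisfies $\rho=1$, where $\rho=-e^{-2\pi i\ell}/C_{-1}$ is the round-trip amplitude. For real $E$ we have exactly $|\rho|^2=1-TP$.

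### 3.2 Integral equations

Consider the family of parameters

$$c(\theta)=\big(\alpha e^{2\theta/3},\ \varepsilon e^{4\theta/3},\ \mu e^{2\theta}\big).$$

It amounts to replacing $P$ by $e^{2\theta}P$ in (4), so $e^{-\theta}$ plays the role of $\hbar$. The given model is $\theta=0$. For real $\theta$ the tunneling regime is preserved, and $S$, $I$ and $\ell$ are multiplied by $e^\theta$. Define

$$X(\theta)=X\big(c(\theta)\big),\qquad Z(\theta)=C_1\big(c(\theta+i\pi/2)\big),\qquad Y_\pm(\theta)=e^{\pm2\pi\ell e^\theta}Z(\theta).$$

Let $*$ denote convolution on the real line, and set

$$K(\theta)=\frac1{2\pi\cosh\theta},\qquad \int K\,d\theta=\frac12 .$$

**Proposition.** *In the tunneling regime, $X(\theta)$ and $Z(\theta)$ are positive for real $\theta$. The functions*

$$\eta_X=\ln X+2Se^\theta,\qquad \eta_Z=\ln Z+2(I+\pi\ell)e^\theta$$

*are bounded, vanish as $\theta\to+\infty$, and satisfy*

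$$\eta_X=K*\ln\big[(1+Y_+)(1+Y_-)\big],\qquad \eta_Z=K*\ln(1+X).\tag{9}$$

*As $\theta\to-\infty$ we have $X\to3$ and $Z\to2$. Moreover, for a constant $b>0$,*

$$\partial_\varepsilon X=(2b+o(1))\,e^{4\theta/3},\qquad \partial_\varepsilon Z=-(b+o(1))\,e^{4\theta/3},\qquad \partial_\mu X,\ \partial_\mu Z=O(e^{2\theta}).\tag{10}$$

The proof is in Appendix A.

## 4 Results

**Theorem 1.** *Throughout the tunneling regime,*

$$e^{-2S}<\frac{TP}{1-TP}<e^{-2S}\min\left\{3,\ e^{2/(\pi I)}\right\}.\tag{11}$$

*The constants $1$ and $3$ are optimal. In particular,*

$$\frac1{1+e^{2S}}<TP<\frac3{3+e^{2S}}<\frac34 .$$

**Theorem 2.** *Throughout the tunneling regime,*

$$\frac{\partial TP}{\partial E}=\frac{\partial TP}{\partial g_r}>0,\qquad \frac{\partial TP}{\partial g_s}>0,\qquad -\frac{\partial TP}{\partial g_c}>a_l^2\,\frac{\partial TP}{\partial E},\qquad \frac{\partial TP}{\partial g_\Lambda}>a_l^4\,\frac{\partial TP}{\partial E}.$$

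*Moreover, the correction factor $e^{2S}\,TP/(1-TP)$ is strictly decreasing in $E$.*

### 4.1 Comparison with the WKB approximation

We prove Theorem 1. By (8), $TP/(1-TP)=e^{-2S}e^{\eta_X(0)}$. The first equation in (9) gives $\eta_X>0$, which is the lower bound.

For the upper bound, let $A=\sup e^{\eta_X}$ and $B=\sup e^{\eta_Z}$, both finite. We have

$$X=e^{\eta_X-2Se^\theta},\qquad Y_+=e^{\eta_Z-2Ie^\theta},\qquad Y_-=e^{\eta_Z-2(I+2\pi\ell)e^\theta}.\tag{12}$$

Thus $X<A$ and $Y_\pm<B$, and (9) yields $A\le1+B$ and $B\le\sqrt{1+A}$. It follows that $(A-1)^2\le1+A$, so $A\le3$ and $B\le2$. Then $Y_\pm<2$ everywhere, and (9) gives $e^{\eta_X}<3$.

Next, $K(\theta)<e^\theta/\pi$ and $\ln(1+Y_\pm)<2e^{-2Ie^\theta}$. Therefore

$$\eta_X(0)<\frac4\pi\int e^\theta e^{-2Ie^\theta}d\theta=\frac2{\pi I}.$$

Finally, each real $\theta$ describes a model in the tunneling regime. The factor $e^{\eta_X}$ tends to $3$ as $\theta\to-\infty$ and to $1$ as $\theta\to+\infty$, so both constants are optimal. ∎

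Kemble's formula $1/(1+e^{2S})$ therefore always underestimates $TP$. Its relative error is bounded in terms of the well alone, uniformly up to the top of the barrier. There $TP$ is close to $1/2$ when $I$ is large, whereas (3) gives $16/25$ at $S_0=0$.

To compare $S$ with the action $S_0$ of [6], take $g_s<0$ and $E$ below the top of $V$. Passing from $S$ to $S_0$ lowers $\mu$ by $1/16$. During this change both $x_2-x_1$ and $x_2x_3=\varepsilon-x_1(\alpha-x_1)$ increase. Using $x-x_1\ge x_2-x_1$ in $\partial_\mu S=\frac12\int_{x_2}^{x_3}dx/(x\sqrt{-P})$, we obtain

$$0<S-S_0\le\frac{\pi}{32\sqrt{x_2x_3(x_2-x_1)}} .$$

### 4.2 Variation of the parameters

Theorem 2 does not follow from Theorem 1. Raising $E$, for instance, increases $e^{-2S}$ but decreases the correction factor. We must show that the first effect always wins.

Let $\delta$ denote a directional derivative in $(\alpha,\varepsilon,\mu)$, and put $f=\delta\ln X$ and $h=\delta\ln Z$. Define the positive functions

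$$p=\frac{Y_+}{1+Y_+}+\frac{Y_-}{1+Y_-},\qquad r=\frac X{1+X},\qquad q=\frac{2\pi e^\theta\sinh(2\pi\ell e^\theta)\,Z}{\ell\,(1+Y_+)(1+Y_-)}.$$

By Section 4.1, $p<4/3$ and $r<3/4$. All three functions decay doubly exponentially as $\theta\to+\infty$, and $q=O(e^{2\theta})$ as $\theta\to-\infty$.

Insert (12) in (9). On the set $\eta_X\le\ln3$, $\eta_Z\le\ln2$, the right-hand sides are Lipschitz in $\eta_Z$ and $\eta_X$, in the supremum norm, with constants $2/3$ and $3/8$. They are also locally Lipschitz in $S$, $I$ and $\ell$. Subtracting the equations at two nearby values of $c$ shows that $\eta_X$ and $\eta_Z$ are locally Lipschitz in $c$, uniformly in $\theta$. Hence $\delta\eta_X$ and $\delta\eta_Z$ are bounded, and we may differentiate under the integral sign:

$$f=-2\,\delta S\,e^\theta+K*(ph+q\,\delta\mu),\qquad h=-2\,\delta(I+\pi\ell)\,e^\theta+K*(rf).\tag{13}$$

**Lemma 1.** *Let $F$ and $H$ be continuous and bounded below, with $F\ge K*(pH)$ and $H\ge K*(rF)$. Then $F,H\ge0$. If $F\not\equiv0$, both are strictly positive.*

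*Proof.* Let $m_F$ and $m_H$ be the suprema of the negative parts of $F$ and $H$. The hypotheses give $m_F\le\frac23m_H$ and $m_H\le\frac38m_F$, so both vanish. If $F\not\equiv0$, the positivity of $K$, $r$ and $p$ gives $H>0$ and then $F>0$. ∎

When $E$ varies, $\delta S$ and $\delta I$ have opposite signs, so Lemma 1 does not apply to (13). We can remove these source terms whenever $\delta\alpha=0$.

In that case (10) gives $f,h=O(e^{4\theta/3})$ as $\theta\to-\infty$. Put $M=ph+q\,\delta\mu$. Multiply the first equation in (13) by $e^{-\theta}$ and let $\theta\to-\infty$. Since $K(u)=e^u/[\pi(1+e^{2u})]$, dominated convergence gives

$$2\,\delta S=\frac1\pi\int e^{-\theta'}M(\theta')\,d\theta'.$$

Substitute this back into (13) and use the identity

$$K(u)-\frac{e^u}{\pi}=-e^{2u}K(u).$$

The result is $e^{-2\theta}f=-K*(e^{-2\theta}M)$. The second equation in (13) transforms in the same way. Thus the functions $F=e^{-2\theta}f$ and $H=-e^{-2\theta}h$ satisfy

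$$F=K*\big(pH-e^{-2\theta}q\,\delta\mu\big),\qquad H=K*(rF).\tag{14}$$

Both tend to zero as $\theta\to+\infty$, because $f,h=O(e^\theta)$ there.

Since $TP$ is an increasing function of $X$, it remains to find the sign of $f(0)$ for each parameter.

### 4.3 $E$ and $g_r$

By (1), these parameters enter only through $\varepsilon$. Take $\delta\varepsilon=1$ and $\delta\alpha=\delta\mu=0$. By (10), $F$ and $H$ are positive for sufficiently negative $\theta$. They are therefore bounded below, and Lemma 1 applied to (14) gives $F,H>0$. In particular,

$$\partial_\varepsilon X>0.\tag{15}$$

Since $h<0$, Eq. (13) also gives $\partial_\varepsilon\eta_X=K*(ph)<0$. This is the last statement of Theorem 2.

### 4.4 $g_s$

Increasing $g_s$ corresponds to $\delta\mu=-1$ and $\delta\alpha=\delta\varepsilon=0$. By (10), $F$ and $H$ are bounded. The source term in (14) is now $K*(e^{-2\theta}q)>0$, so $F\not\equiv0$. Lemma 1 gives $F>0$, and hence $\partial TP/\partial g_s>0$.

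### 4.5 $g_c$

Take $\delta\alpha=1$, $\delta\varepsilon=x_2$ and $\delta\mu=0$. Then $\delta P=x(x_2-x)$ is positive in the well and negative under the barrier. By (2), $\delta I>0$ and $\delta S>0$.

Since $\delta\eta_X$ and $\delta\eta_Z$ are bounded, $-f$ and $-h$ are bounded below. By (13) they satisfy the hypotheses of Lemma 1, with strict inequalities. Hence $f<0$, that is,

$$-\partial_\alpha X>x_2\,\partial_\varepsilon X.\tag{16}$$

Using (1) and $x_2=g_\Lambda^{1/3}a_l^2$, this becomes $-\partial TP/\partial g_c>a_l^2\,\partial TP/\partial E$.

### 4.6 $g_\Lambda$

The parameter $g_\Lambda$ enters through both $\alpha$ and $\varepsilon$. At the middle root, $P'(x_2)=3x_2^2-2\alpha x_2+\varepsilon<0$. Combining this with (1), (15) and (16), we find

$$3g_\Lambda\frac{\partial X}{\partial g_\Lambda}=-2\alpha\,\partial_\alpha X-\varepsilon\,\partial_\varepsilon X>(2\alpha x_2-\varepsilon)\,\partial_\varepsilon X>3x_2^2\,\partial_\varepsilon X.$$

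Hence $\partial TP/\partial g_\Lambda>a_l^4\,\partial TP/\partial E$. This completes the proof of Theorem 2. ∎

## 5 Conclusions

We studied the birth of a radiation-filled HL universe without the WKB approximation. The exact tunneling probability increases strictly with $E$, $g_r$, $g_s$ and $g_\Lambda$, and decreases strictly with $g_c$. The trends observed in [6] are thus properties of the Wheeler-DeWitt equation itself. They persist for shallow wells and thin barriers, where the WKB expansion has no justification. The exact probability always exceeds Kemble's value and never reaches $3/4$. The ratio $TP/(1-TP)$ differs from $e^{-2S}$ by less than a factor of $3$.

These results also hold for the factor orderings $a^{-k}\partial_a a^k\partial_a$. Such an ordering only replaces $\mu$ by $(k-1)^2/16-g_s$, which is positive when $g_s<0$.

As in [6], $TP$ is a probability per encounter with the barrier, and its definition requires identifying an incident wave in the well. We identified that wave by its decay at imaginary scale factor. We make no claim about energies outside the tunneling regime, or about the monotonicity of the lifetimes of individual resonances.

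## A Derivation of the integral equations

Write $\zeta=e^\theta$ and $\beta=\operatorname{Im}\theta$. In this appendix we also allow $x_1=0$, that is, $\mu=0$.

### A.1 Functional relations

The function $v_j(t,\theta)=u_j(t+2\theta/3;\,c(\theta))$ solves $v''+\zeta^2Pv=0$. By (5),

$$v_j\simeq(2\zeta)^{-1/2}e^{ij\pi/4}x^{-3/4}\exp\!\big(i^j\zeta\Phi\big),\qquad \left|\arg x+\tfrac23\beta-\tfrac{j\pi}3\right|<\pi.\tag{17}$$

Uniqueness gives $v_j(t,\theta-i\pi)=v_{j+2}(t,\theta)$. Therefore $C_j(c(\theta))=Z(\theta-ij\pi/2)$.

The monodromy $t\to t-2\pi i$ has eigenvalues $e^{\pm2\pi i\ell\zeta}$. It sends $(v_{-3},v_{-1})$ to $(v_3,v_5)$, and (6) gives

$$v_3=-C_1v_{-3}+Xv_{-1},\qquad v_5=(1-C_1C_3)v_{-3}+(C_3X-C_{-1})v_{-1}.$$

Taking the trace yields $C_3X-C_1-C_{-1}=2\cos(2\pi\ell\zeta)$. Since $X(\theta-i\pi)=C_1C_3-1$, it follows that

$$X(\theta)X(\theta-i\pi)=1+2C_1\cos(2\pi\ell\zeta)+C_1^2 .$$

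Shifting $\theta$ by $i\pi/2$ here, and recalling (7), we obtain

$$Z(\theta+\tfrac{i\pi}2)\,Z(\theta-\tfrac{i\pi}2)=1+X,\qquad X(\theta+\tfrac{i\pi}2)\,X(\theta-\tfrac{i\pi}2)=(1+Y_+)(1+Y_-).\tag{18}$$

Both $X$ and $Z$ are entire in $\theta$. They are real for real $\theta$, because each is $1/i$ times the Wronskian of two complex conjugate solutions.

### A.2 The limit $\operatorname{Re}\theta\to-\infty$

In this limit $c(\theta)\to0$. At $c=0$ the solutions are Bessel functions,

$$u_j=\sqrt{\frac2{3\pi}}\;K_0\!\left(\tfrac23e^{-ij\pi/2}x^{3/2}\right).$$

The identity $K_0(ze^{i\pi})+K_0(ze^{-i\pi})=2K_0(z)$ gives $C_j=2$. Hence $Z\to2$ and $X\to3$. Analyticity in $c$ gives the orders in (10), and it remains to find the coefficients.

For $\mu=0$, put $w(s)=u_3(s+i\pi)=u_{-3}(s-i\pi)$. It solves

$$w''=(e^{3s}+\alpha e^{2s}+\varepsilon e^s)\,w,$$

and it behaves as $-Qs+\text{const}$ when $\operatorname{Re}s\to-\infty$. Evaluating the Wronskian (7) in this limit gives

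$$X=2\pi Q^2\qquad(\mu=0).\tag{19}$$

Now set $\alpha=0$ as well, and let $w_0=I_0(\frac23e^{3s/2})$, where $I_0$ is the modified Bessel function. The Wronskian $W[w_0,w]$ has derivative $\varepsilon e^sw_0w$. It tends to $-Q(\varepsilon)$ at $-\infty$. At $+\infty$ it tends to $-Q(0)$, because the leading term of (5) does not depend on $\varepsilon$. Therefore

$$Q(\varepsilon)-Q(0)=\varepsilon\int e^sw_0w\,ds.$$

At $\varepsilon=0$ we have $w>0$ and $Q>0$. So $Q'(0)>0$, and $2b\equiv\partial_\varepsilon X|_{c=0}$ is positive.

Finally, write $\partial_\varepsilon Z\simeq b'e^{4\theta/3}$. The first relation in (18) gives $2b=4b'\cos(2\pi/3)$, so $b'=-b$. This proves (10).

### A.3 Contours

We treat $X$ and $Z$ together. Each equals $W[v_-,v_+]/i$ for two solutions of $v''+\zeta^2Rv=0$, chosen as follows.

| Function | $R$ | Interval $\Delta$ | $n$ | $v_-$ | $v_+$ |
|---|---|---|---|---|---|
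| $X$ | $P$ | $(x_1,x_2)$ | 2 | $v_{-3}(t,\theta)$ | $v_3(t,\theta)$ |
| $Z$ | $-P$ | $(x_2,x_3)$ | 1 | $v_{-1}(t,\theta+i\pi/2)$ | $v_3(t,\theta+i\pi/2)$ |

By (17), $v_\pm$ decays in the sector of opening $2\pi/3$ centered on the ray

$$\arg x=\frac{\pm(n+1)\pi-2\beta}{3}.\tag{20}$$

We take the roots of $R$ positive on $\Delta$ and continue them into both half-planes of $x$. In the upper half-plane, $\arg R=\Sigma-n\pi$, where $\Sigma=\sum_i\arg(x-x_i)$ and each argument lies in $(0,\pi)$.

Let $\Gamma_\beta$ be the curve that passes through a point $x_0\in\Delta$ at $\xi=0$ and obeys

$$\dot t\equiv\frac{dt}{d\xi}=ie^{-i\beta}R^{-1/2}.$$

**Lemma 2.** *Suppose that $n=1$ and $|\beta|<\pi/2$, or that $n=2$ and $\beta=0$. Then $\operatorname{Im}\dot t>0$ along $\Gamma_\beta$. As $\xi\to\pm\infty$, $x$ tends to infinity and $\arg x$ tends to the value (20).*

*Proof.* For $\xi>0$ the direction of motion is

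$$\gamma=\arg\dot t=\tfrac12(n+1)\pi-\beta-\tfrac12\Sigma,$$

which starts at $\pi/2-\beta\in(0,\pi)$. In the upper half-plane, $\Sigma$ strictly decreases under outward radial motion, since $\sum_i\operatorname{Im}[x_i/(x-x_i)]<0$. Thus $\dot\gamma>0$ wherever $\gamma=0$, and $\dot\gamma<0$ wherever $\gamma=\pi$. So $\gamma$ remains in $(0,\pi)$ and $\arg x$ increases.

The curve stays in the upper half-plane. For $n=1$, the inequalities $\Sigma\ge3\arg x$ and $\gamma>0$ give $\arg x<2(\pi-\beta)/3<\pi$. For $n=2$, the negative axis is itself an integral curve and cannot be reached.

Near $x=0$ we have $\Sigma\ge2\pi+\arg x-o(1)$. There $\gamma<\pi/2$, so the curve moves away from the origin. Since $|\int\sqrt R\,dt|=\xi$ along the curve, $x$ must tend to infinity. Then $\operatorname{Re}t\to+\infty$, while $\operatorname{Im}t$ has a finite limit and $\Sigma-3\arg x\to0$. This forces $\gamma\to0$, which is (20).

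The part of the curve with $\xi<0$ is the mirror image of the part of $\Gamma_{-\beta}$ with $\xi>0$. ∎

### A.4 The limit $\operatorname{Re}\theta\to+\infty$

In the upper and lower half-planes, let $\sigma_\pm$ be the primitive of $\sqrt R\,dx/x$ that equals a multiple of $\Phi$ plus $o(1)$ at infinity. Explicitly, $\sigma_+\simeq-\Phi$ for $X$ and $\sigma_+\simeq-i\Phi$ for $Z$. On $\Delta$ we have $\sigma_-=\bar\sigma_+$. In both cases (17) takes the form

$$v_\pm\simeq e^{\pm i\pi/4}(2\zeta)^{-1/2}R^{-1/4}e^{\pm i\zeta\sigma_\pm}.\tag{21}$$

On $\Gamma_0$, the Liouville transformation $\tilde v=R^{1/4}v$ gives $d^2\tilde v/d\xi^2=(\zeta^2+\omega)\tilde v$. The function $\omega(\xi)$ is continuous, independent of $\zeta$, and $O(x^{-3})=O(\xi^{-2})$ at both ends.

Let $\chi$ be the ratio of the two sides of (21) for $v_+$. For $\operatorname{Re}\zeta\ge0$ it obeys the usual Volterra equation [23],

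$$\chi(\xi)=1+\int_\xi^\infty\frac{1-e^{-2\zeta(\xi'-\xi)}}{2\zeta}\,\omega(\xi')\chi(\xi')\,d\xi'.$$

The kernel is bounded by $|\omega|/|\zeta|$, so $\chi=1+O(1/\zeta)$ and $\dot\chi=O(1)$. The same holds for $v_-$. Thus (21) holds at $x_0$ with relative error $O(1/\zeta)$, which justifies the identification of the waves in Section 3.1. It also gives

$$\frac1iW[v_-,v_+]=e^{-2\zeta\operatorname{Im}\sigma_+(x_0)}\big(1+O(1/\zeta)\big).$$

For $X$, the function $\sigma_+$ is real on $(x_3,\infty)$. On the upper side of the barrier $\sqrt R=-i|P|^{1/2}$, so $\operatorname{Im}\sigma_+(x_0)=S$.

For $Z$, the function $\sigma_+$ is real on the negative axis. It gains $i\pi\ell$ on passing above the origin, where $\sqrt R=-\ell$. It gains $iI$ along the well, where $\sqrt R=iP^{1/2}$. Therefore, uniformly for $|\beta|\le\pi/2$,

$$X=e^{-2S\zeta}\big(1+O(1/\zeta)\big),\qquad Z=e^{-2(I+\pi\ell)\zeta}\big(1+O(1/\zeta)\big).\tag{22}$$

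The curve $\Gamma_0$ avoids the roots and the origin and depends continuously on the roots. The bound on $\omega$ at large $x$ is locally uniform in them. Hence (22) is locally uniform on the set $0\le x_1<x_2<x_3$.

### A.5 Absence of zeros

Suppose that $W[v_-,v_+]=0$ in one of the cases of Lemma 2. Then a nonzero solution $v$ decays exponentially at both ends of $\Gamma_\beta$. Along that curve the differential equation reads

$$\frac{d}{d\xi}\left(\frac{\dot v}{\dot t}\right)=|\zeta|^2\,\frac{v}{\dot t}.$$

Multiplying by $\bar v$ and integrating gives

$$\int\big(|\dot v|^2+|\zeta|^2|v|^2\big)\frac{d\xi}{\dot t}=0.$$

This is impossible, because $\operatorname{Im}(1/\dot t)<0$. So $Z$ has no zeros for $|\beta|<\pi/2$, and $X$ has none on the real axis. By A.2, both are positive on the real axis. Equation (18) then shows that $|X|>1$ and $|Z|>1$ on the lines $\beta=\pm\pi/2$.

It remains to exclude zeros of $X$ inside the strip. Decrease $x_1$ to $0$, keeping $x_2$ and $x_3$ fixed. No zero can cross the boundary lines. By A.2 and (22), none can arrive from either end of the strip. By the argument principle, the number of zeros is constant, so it suffices to treat $x_1=0$.

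In that case, (19) shows that a zero of $X$ produces a nonzero solution of

$$v''=\zeta^2e^s(e^s+x_2)(e^s+x_3)\,v$$

that decays at $s=+\infty$. At $s=-\infty$ it is bounded and $v'\to0$. Hence

$$\int|v'|^2ds+\zeta^2\int e^s(e^s+x_2)(e^s+x_3)\,|v|^2ds=0.$$

This is impossible for $\operatorname{Re}\zeta>0$. Thus $X$ and $Z$ have no zeros in the closed strip $|\beta|\le\pi/2$.

### A.6 End of the proof

It follows that $\eta_X$ and $\eta_Z$ are analytic in the closed strip and real on the real axis. By A.2 and (22), they are bounded and vanish as $\operatorname{Re}\theta\to+\infty$.

For such a function $\eta$, Poisson's formula for the strip gives, at real $\theta$,

$$\eta=K*\big[\eta(\cdot+i\pi/2)+\eta(\cdot-i\pi/2)\big].$$

The terms proportional to $e^\theta$ cancel inside the bracket. By (18), the bracket equals $\ln[(1+Y_+)(1+Y_-)]$ for $\eta_X$, and $\ln(1+X)$ for $\eta_Z$. This proves (9) and the Proposition. ∎
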